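\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\tk}{\tilde k}
\newcommand{\tF}{\tilde F}
\newcommand{\tD}{\tilde D}
\newcommand{\tE}{\tilde E}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\CH}{CH}

\title{Indecomposable algebras and extensions\\ of degree prime to $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every prime $p$ we construct indecomposable division algebras
of exponent $p$ which decompose over an extension of degree prime to $p$,
and we show that the least such degree can be arbitrarily large.
\end{abstract}

A central division algebra is called {\em indecomposable} if it is not
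a tensor product of two central algebras of smaller degree.
Its degree is then a power of a prime $p$.
Indecomposable algebras are hardest to find when the exponent is $p$
and the degree is larger than $p$. Such examples are due to
S.~Amitsur, L.~Rowen and J.-P.~Tignol \cite{ART79, Ti87},
B.~Jacob \cite{Ja91}, N.~Karpenko \cite{Ka98} and others.

A field extension of degree prime to $p$ changes neither the index nor
the exponent, and one may ask whether it also preserves indecomposability.
E.~Brussel \cite{Br96} showed that it need not, using Laurent series over
number fields. Over these fields, however, every division algebra of
exponent $p$ is a product of at most two algebras of degree $p$.
For exponent $p$ the known results point the other way: the obstructions
of Karpenko \cite{Ka98}, K.~McKinnie \cite{Mc07} and D.~Barry \cite{Ba14}
survive all extensions of degree prime to $p$. To our knowledge,
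the question has remained open in this case.

We answer it in the negative for every $p$.
Given $n\ge 2$, we construct an indecomposable division algebra of
exponent $p$ and degree $p^{2n}$ (degree $2^{3n}$ if $p=2$) which
decomposes over a separable extension of degree $n$ (Theorem (C)).
Its center may be chosen to contain any prescribed field.
For odd $p$ this gives an algebra of degree $p^4$ which
decomposes over a {\em quadratic} extension.
If $n\neq p$ is prime and the characteristic is not $p$, then no extension of
degree prime to $p$ and smaller than $n$ decomposes it (Theorem (D)).
We finish with a consequence for cycles on Severi-Brauer varieties.

Throughout, $r=2$ if $p$ is odd, $r=3$ if $p=2$, and $H=(\zz/p)^r$.
By a {\em factor} of a central simple algebra we mean a central simple
subalgebra. It is a tensor factor by the double centralizer theorem.
For valuations on division algebras we refer to \cite{TW15}.
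Our building block is provided by the following result of
\cite{ART79} for $p=2$ and of \cite{Ti87} for odd $p$:

\begin{quote}
Over some field there is an indecomposable central division algebra $\Delta$
of degree $p^r$ and exponent $p$ with a maximal subfield $N$ which is Galois
over the center with group $H$.
\end{quote}

We fix $\Delta$ and $N$. The normalizer of $N$ in $\Delta^\times$ is an
extension of $H$ by $N^\times$. Its class $b\in H^2(H,N^\times)$ corresponds to
the Brauer class of $\Delta$, so $pb=0$.

\paragraph{1. Corestrictions}
We first replace $N^\times$ by a lattice, in order to work over an arbitrary
field. For one block, the construction below is a variant of the
generic abelian crossed products of Amitsur-Saltman \cite{AS78} and of
Saltman's lattice constructions \cite{Sa99}.

Let $C_\bullet$ be the bar resolution of the $H$-module $\zz$ and let
$\Omega\subset C_1$ be the image of $C_2$.
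Write $N^\times$ additively for the moment.
The class $b$ is represented by an $H$-map $c\colon\Omega\to N^\times$,
and $pc$ extends to an $H$-map $e\colon C_1\to N^\times$. Put
$$
P=C_1+\tfrac1p\,\Omega\subset C_1\otimes\qq,\qquad
\varphi\colon P\to N^\times,\quad \varphi(x+\tfrac1p a)=e(x)+c(a).
$$
The map $\varphi$ is well defined since $C_1/\Omega$ is torsion free.
The $H$-lattice $P$ is faithful, and the class $\beta\in H^2(H,P)$ of the
map $a\mapsto\frac1p a$ satisfies
\begin{equation}\label{beta}
p\beta=0,\qquad \varphi_*(\beta)=b.
\end{equation}
Let $\hat H$ be the extension of $H$ by $P$ with class $\beta$ and let
$\Pi_0=\hat H\times_H\zz^r$ be its fibre product with the reduction map
$\zz^r\to H$.

Now let $k$ be any field and let $L$ be an \'etale $k$-algebra of dimension
$n\geq 1$. Choose a finite Galois extension $\tk/k$ splitting $L$.
Its group $\Gamma$ acts on the $n$-element set $S$ of $k$-algebra
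homomorphisms $L\to\tk$. We use the following groups:
\begin{itemize}
\item
$X=(\zz^r)^S$ and $G=X/pX=H^S$;
\item
$\Pi=\Pi_0^S$, with its projection $\delta\colon\Pi\to X$, whose kernel is
$\Lambda=P^S$;
\item
the central subgroup $T=(1\times p\zz^r)^S$ of $\Pi$, which $\delta$ maps
isomorphically onto $pX$.
\end{itemize}
Thus $\Pi$ is an extension of $G$ by $\Lambda\times T$.
The group $\Gamma$ acts on the group ring $\tk[\Pi]$ through $\tk$ and by
permuting the copies of $\Pi_0$. Put $\mathcal{A}_L=\tk[\Pi]^\Gamma$.

\begin{thm}[A]
The ring $\mathcal{A}_L$ is a domain. Let $F$ be the fraction field of its
center and let $D(L)$ be the localization of $\mathcal{A}_L$ at the nonzero
central elements. Then $D(L)$ is a central division $F$-algebra of degree
$p^{rn}$ and exponent $p$. Moreover,
\begin{equation}\label{prod}
D(L_1\times L_2)\simeq D(L_1)_F\otimes_F D(L_2)_F
\end{equation}
if $L=L_1\times L_2$, and for every field extension $k'/k$ we have
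\begin{equation}\label{base}
D(L\otimes_k k')\simeq D(L)\otimes_F Fk',
\end{equation}
where $Fk'$ is the fraction field of the domain $F\otimes_k k'$.
\end{thm}

\begin{proof}
Let $M$ be the fraction field of $\tk[\Lambda]$. The group $G$ acts
faithfully on $M$. Put $K=M^G$ and $\tF=K(T)$. The center of $\tk[\Pi]$ is
$\tk[\Lambda]^G[T]$, with fraction field $\tF$.
Inverting the nonzero elements of $\tk[\Lambda]^G$ in $\tk[\Pi]$ we get
the graded ring
$$
R=\bigoplus_{a\in X}Mz_a,\qquad z_a\in\Pi,\quad\delta(z_a)=a.
$$
Its nonzero homogeneous elements are invertible and $X$ is orderable,
so $R$ is a domain. Its central localization $\tD$ is a crossed product for the
$G$-Galois extension $M(T)/\tF$. Hence $\tD$ is a central division
$\tF$-algebra of degree $|G|=p^{rn}$. By Galois descent
$\tF=F\otimes_k\tk$ and $\tD=D(L)\otimes_F\tF$.

Descent also shows that $\mathcal{A}_L$ is independent of $\tk$, that
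it commutes with extensions of $k$, and that
$\mathcal{A}_{L_1\times L_2}=\mathcal{A}_{L_1}\otimes_k\mathcal{A}_{L_2}$.
This gives \eqref{prod} and \eqref{base}.

The Brauer class of $D(k)$ comes from the class of $\Pi_0$ in
$H^2(H,P)\oplus H^2(H,p\zz^r)$. The first component is $\beta$ and the second
group is killed by $p$. So $D(k)$ has exponent $p$ by \eqref{beta}.
In general, $\tD$ is the tensor product over $\tF$ of $n$ scalar extensions of
$D(k)$, indexed by $S$ and permuted by $\Gamma$. If $L$ is a field, this says
that $D(L)$ is the corestriction from $FL$ to $F$ of a scalar extension of
$D(k)$. Hence $D(L)$ has exponent $p$. The case of an arbitrary $L$
follows from \eqref{prod}.
\end{proof}

\paragraph{2. Valuations of factors}
Let $W$ be the set of all $w\in\Hom(X,\rr)$ whose kernel has rank at most
one. By an {\em order} we mean a total group order $\prec$ on $X$ which
refines some $w\in W$, i.e.\ such that $w(a)<w(a')$ implies $a\prec a'$.
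An injective $w$ has one refinement. Any other $w\in W$ has two,
and we call them {\em adjacent}.

Given an order, assign to a nonzero element of $R$ the least degree
occurring in it. This extends to a valuation $v_\prec$ on $\tD$ with value
group $X$ and residue field $M$. Its restriction to $\tF$ has value group
$pX$ and residue field $K$.

Let $\tE/\tF$ be a finite field extension and let
$u\colon\tE^\times\to X\otimes\qq$ be a valuation extending $v_\prec|_{\tF}$,
with residue field $K'$. We call $u$ {\em good} if its ramification index and
residue degree are prime to $p$. (For Theorem (C) only $\tE=\tF$ is needed.)
Then $M'=M\otimes_KK'$ is a field and $X\cap u(\tE^\times)=pX$.
Also $\dim_{\tF}\tD=[M:K][X:pX]$. Under these three conditions Morandi's theorem
\cite[Theorem~1]{Mo89} says that $\tD_{\tE}$ is a division algebra with a
valuation $v$ extending $v_\prec$ and $u$, with residue field $M'$ and value
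group $X+u(\tE^\times)$. Like every valuation on a central division algebra,
it is determined by the reduced norm:
\begin{equation}\label{nrd}
v(x)=\tfrac{1}{|G|}\,u(\Nrd x).
\end{equation}
The values of $v$ lie in $X\otimes\zz_{(p)}$. Reducing them modulo $p$ we get
a homomorphism $\bar v\colon\tD_{\tE}^\times\to G$, which identifies
$v(\tD_{\tE}^\times)/u(\tE^\times)$ with $G$.
Every $x\in\tD_{\tE}^\times$ is the product of a central element, a unit of the
valuation ring and an element of $\Pi$. Therefore conjugation by $x$
acts on $M'$ as $\bar v(x)$.

\begin{thm}[B]
Let $u$ be good and let $A$ be a factor of $\tD_{\tE}$. Then there is a subset
$I\subset S$ such that $\bar v(A^\times)=H^I$ and $\deg A=p^{r|I|}$.
\end{thm}

We call $I$ the {\em type} of $A$ at $u$. The first half of the proof is
a standard argument (cf.\ \cite[\S1]{JW90}). The second half is a form of
the nondegeneracy argument of \cite{AS78, Ti87}.

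\begin{proof}
Let $B$ be the centralizer of $A$. Put $G_A=\bar v(A^\times)$ and let
$\bar A\subset M'$ be the residue field of $A$. Define $G_B$ and $\bar B$
likewise. The fundamental inequality is an equality for $\tD_{\tE}/\tE$,
hence for both steps of $\tE\subset A\subset\tD_{\tE}$, and the same holds
for $B$. So
\begin{equation}\label{dim}
\dim A=[\bar A:K']\,|G_A|,\qquad \dim B=[\bar B:K']\,|G_B|.
\end{equation}
Since $A$ and $B$ commute, $\bar A\subset (M')^{G_B}$ and
$\bar B\subset (M')^{G_A}$. As $\dim A\cdot\dim B=|G|^2$,
formula \eqref{dim} forces both inclusions to be equalities.

Let $m\in M'$ be fixed by $G_A+G_B$. Then $m$ is the residue of some $a\in A$.
By Wedderburn's factorization theorem, the minimal polynomial of $a$ over $\tE$
is a product of linear factors $Y-a_i$ in $A[Y]$, where each $a_i$ is conjugate
to $a$ in $A$. All the $a_i$ have residue $m$, because $G_A$ fixes $m$.
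So a power of $Y-m$ lies in $K'[Y]$. Since $M'/K'$ is separable, $m\in K'$.
We conclude that
\begin{equation}\label{span}
G_A+G_B=G.
\end{equation}

Fix $s\in S$. We claim that $G_A$ or $G_B$ has zero projection to the $s$-th
copy of $H$. Suppose not. By \eqref{span}, and since $r\ge2$, there are
$0<j<r$ and elements
$$
x_1,\ldots,x_j\in A^\times,\qquad x_{j+1},\ldots,x_r\in B^\times
$$
such that the $s$-components $h_1,\ldots,h_r$ of the $\bar v(x_i)$ form a basis
of $H$. Scaling by $\tE^\times$ we may assume that $v(x_i)\in X$.
The $\bar v(x_i)$ generate a subgroup $H_1\subset G$, which we identify with
$H$ by the $s$-th projection.

Take the group of all $x\in\tD_{\tE}^\times$ with $v(x)\in X$ and
$\bar v(x)\in H_1$. Let $U$ be its quotient by $T$ and by the units of
residue $1$. It is an extension
$$
1\to (M')^\times\to U\to H_1\to 1.
$$
Its class is the image, under $\Lambda\subset (M')^\times$, of the class
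$\theta\in H^2(H_1,\Lambda)$ of the restriction of $\Pi/T$ to $H_1$.
The projection $\mathrm{pr}_s\colon\Lambda\to P$ takes $\theta$ to $\beta$.

The ring $\tk[\Lambda]$ is factorial, so $M^\times/(\tk^\times\times\Lambda)$ is a
permutation $H_1$-module. By Shapiro's lemma and Hilbert's Theorem~90,
$$
\Ext^1_{H_1}\bigl(M^\times/(\tk^\times\times\Lambda),\,N^\times\bigr)=0.
$$
Hence $\varphi\circ\mathrm{pr}_s$, taken to be trivial on $\tk^\times$,
extends to an $H_1$-map $\rho\colon M^\times\to N^\times$.
Choose an integer $g$ with $g[K':K]\equiv1\bmod p$. By \eqref{beta}, the $H_1$-map
$$
(\rho\circ\mathrm{Norm}_{M'/M})^g\colon (M')^\times\to N^\times
$$
takes the class of $U$ to $g[K':K]\,b=b$. So it extends to a morphism of
extensions from $U$ to the normalizer of $N$ in $\Delta^\times$.

Let $y_i\in\Delta^\times$ be the image of $x_i$. Then $y_i$ acts on $N$ as $h_i$,
and $y_1,\ldots,y_j$ commute with $y_{j+1},\ldots,y_r$. Let $N_0\subset N$ be the
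fixed field of $h_{j+1},\ldots,h_r$. The group $\langle y_1,\ldots,y_j\rangle$
meets $N^\times$ inside $N_0^\times$, and its image
$\langle h_1,\ldots,h_j\rangle$ in $H$ maps isomorphically onto the Galois
group of $N_0$. So this group and $N_0$ generate a crossed product of degree
$p^j$, which is a factor of $\Delta$. This contradicts the
indecomposability of $\Delta$ and proves the claim.

Let $I$ be the set of those $s$ at which $G_B$ has zero projection.
By the claim, $G_A\subset H^I$ and $G_B\subset H^{S\setminus I}$.
By \eqref{span} these are equalities, and \eqref{dim} gives
$\dim A=|H^I|^2$.
\end{proof}

\paragraph{3. Indecomposability}
We can now list the degrees of all factors of $D(L)$.

\begin{thm}[C]
The algebra $D(L)$ has a factor of degree $d>1$ if and only if $d=p^{rj}$,
where $j$ is the dimension of a direct factor of the $k$-algebra $L$.

In particular, if $L/k$ is a separable field extension of degree $n\ge2$,
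then $D(L)$ is indecomposable, and it decomposes over the extension $FL/F$
of degree $n$.
\end{thm}

Such an $L$ exists for every $n$ when $k=k_0(t)$, with $k_0$ arbitrary:
take a root of $Y^n-tY-t$. Choosing $n$ prime to $p$ we obtain the
announced examples.

\begin{proof}
The point is that the type of a factor does not depend on the order, whereas
$\Gamma$ permutes the orders. We let the valuation vary in a real vector space,
as Bieri and Groves do in \cite{BG84}.

We first show that a function $\nu$ on the set of orders is constant
as soon as it has the following two properties:
\begin{itemize}
\item[(a)]
for every order $\prec$ there is a finite set $\Sigma\subset X$ such that
$\nu(\prec')=\nu(\prec)$ whenever $\prec'$ and $\prec$ induce the same
ordering of $\Sigma$;
\item[(b)]
$\nu$ takes equal values on adjacent orders.
\end{itemize}
By (b), $\nu$ defines a function on $W$. Let $w\in W$ and choose $\Sigma$ as in
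(a) for all refinements of $w$ at once. If $w'\in W$ is close to $w$, then all
strict inequalities between values of $w$ on $\Sigma$ hold for $w'$ as well.
Ties can occur only between elements differing by a multiple of a generator of
$\ker w$, and any order resolves them according to the sign of this generator.
So every refinement of $w'$ agrees on $\Sigma$ with a refinement of $w$.
Thus $\nu$ is locally constant on $W$.

On the other hand, $W$ is connected. Indeed, its complement in $\Hom(X,\rr)$ is
a countable union of linear subspaces $V_i$ of codimension two.
Given $w_0,w_1\in W$, choose $w$ outside all the hyperplanes $V_i+\rr w_0$ and
$V_i+\rr w_1$. Then the segments $[w_0,w]$ and $[w,w_1]$ lie in $W$.
Hence $\nu$ is constant.

Next we compare types. Let $w\in W$ have kernel $\zz c\neq 0$. Let $u,u'$ be
good valuations on the same field $\tE$, each lying over a refinement of $w$,
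and let $I,I'$ be the types of a factor $A$ of $\tD_{\tE}$ at $u,u'$. Then
\begin{equation}\label{wall}
u\equiv u'\bmod\qq c\quad\Longrightarrow\quad I=I'.
\end{equation}
Indeed, $c$ is primitive in $X$, so by \eqref{nrd} the difference
$v(x)-v'(x)$ lies in $\zz_{(p)}c$ for all $x\in A^\times$. Writing $\bar c$
for the image of $c$ in $G$, we get
$$
H^I+\langle\bar c\rangle=H^{I'}+\langle\bar c\rangle.
$$
If some $s$ belonged to exactly one of $I$ and $I'$, the $s$-th projection
would show that $H$ is cyclic. This is false, since $r\ge2$.

Now let $A_0$ be a factor of $D(L)$ of degree $d$. Put $A=A_0\otimes_F\tF$
and let $I(\prec)$ be the type of $A$ at $v_\prec$.
Adjacent orders give valuations which agree modulo $\ker w$, so
$I(\prec)$ satisfies (b) by \eqref{wall}. To check (a), choose finitely many
elements of $A^\times$ whose images under $\bar v$ generate $H^{I(\prec)}$.
After clearing central denominators they lie in $R$. Let $\Sigma$ be the set of
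degrees occurring in them. If $\prec'$ agrees with $\prec$ on $\Sigma$, these
elements keep their values, so $I(\prec)\subset I(\prec')$. By Theorem (B) the two
sets have the same size, hence they coincide.

Thus $I=I(\prec)$ is independent of $\prec$. Since $A$ is $\Gamma$-stable,
$I(\gamma{\prec})=\gamma I(\prec)$ for all $\gamma\in\Gamma$. So $I$ is a
$\Gamma$-stable subset of $S$. It corresponds to a direct factor of $L$ of
dimension $|I|$, and $d=p^{r|I|}$. The converse follows from \eqref{prod}.

Finally, let $L$ be a field. It has no proper direct factor, so $D(L)$ is
indecomposable. The $L$-algebra $L\otimes_kL$ has the direct factor $L$,
so $D(L)_{FL}$ has a factor of degree $p^r$ by \eqref{base} and \eqref{prod}.
\end{proof}

\paragraph{4. Extensions of small degree}
Theorem (C) and formula \eqref{base} describe the factors of $D(L)$ over all
extensions coming from $k$. The next result shows that other extensions
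of degree prime to $p$ cannot do better.

\begin{thm}[D]
Assume that the characteristic of $k$ is not $p$. Let $E/F$ be a finite field
extension of degree prime to $p$ such that $D(L)_E$ has a factor of degree $d$.
Then $d=p^{r|I|}$ for a subset $I\subset S$ whose $\Gamma$-orbit has at most
$[E:F]$ elements.

In particular, if $L$ is a field of prime degree $n\neq p$, then $n$ is the least
degree of an extension of degree prime to $p$ over which $D(L)$ decomposes.
\end{thm}

\begin{proof}
Let $A$ be the factor. The algebra $\mathcal{E}=E\otimes_F\tF$ is a product of
fields. Given an order $\prec$, let $\tF^h$ be the henselization of $\tF$ at
$v_\prec$. Then
\begin{equation}\label{hens}
\mathcal{E}\otimes_{\tF}\tF^h=\prod_u E_u,
\end{equation}
where $u$ runs over the extensions of $v_\prec$ to the field factors of
$\mathcal{E}$ and $E_u$ is the corresponding henselization.
The local degrees $d(u)=[E_u:\tF^h]$ add up to $[E:F]$.
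By Ostrowski's lemma and our assumption on the characteristic, $u$ is good
if and only if $p\nmid d(u)$. For good $u$ let $I(u)$ be the type at $u$ of the
scalar extension of $A$. For $I\subset S$ put
$$
\nu_I(\prec)=\sum_{u\text{ good},\ I(u)=I}d(u)\ \in\ \zz/p.
$$
We check that $\nu_I$ has the properties (a) and (b) above.

For (b), let $\prec$ refine $w$, where $\ker w=\zz c\ne0$. The coarsening
$w\circ v_\prec$ is the same for both refinements of $w$, and its henselization
embeds in $\tF^h$. Group the valuations $u$ according to their coarsening
$u_0=u\bmod\qq c$. For either refinement, the local degrees in the group of $u_0$
add up to the local degree $d(u_0)$ of $u_0$. By \eqref{wall}, all good $u$ with
coarsening $u_0$, for both refinements together, have the same type.
If $p\mid d(u_0)$, the group contributes $0$ on both sides. Otherwise it
contains good valuations on both sides and contributes $d(u_0)$ to their common
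type. This proves (b).

Suppose that (a) fails at $\prec$. Then there are orders $\prec_i$, $i\ge1$, with
$\nu_I(\prec_i)\neq\nu_I(\prec)$, which eventually agree with $\prec$ on every
finite set. Let $F_i$ be the henselization of $\tF$ at $v_{\prec_i}$.
Fix a nonprincipal ultrafilter, to which ``almost all'' will refer.
The ultraproduct of the $F_i$ is henselian, and its valuation ring meets $\tF$ in
the valuation ring of $v_\prec$. So it contains $\tF^h$ as a valued subfield.
Therefore, for almost all $i$, \eqref{hens} induces a decomposition of algebras
$$
\mathcal{E}\otimes_{\tF}F_i=\prod_u E_{u,i},\qquad \dim_{F_i}E_{u,i}=d(u).
$$
Say that an extension $u'$ of $v_{\prec_i}$ is {\em near} $u$ if it comes from a
field factor of $E_{u,i}$. Such a $u'$ lives on the same field factor $\tE$ of
$\mathcal{E}$ as $u$, and the local degrees of all $u'$ near $u$ add up to $d(u)$.
For any fixed $\varepsilon\in\tE^\times$ and almost all $i$ we have
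\begin{equation}\label{near}
u'(\varepsilon)=u(\varepsilon)\ \text{ in }X\otimes\qq
\quad\text{for all }u'\text{ near }u.
\end{equation}
Indeed, choose $m\ge1$ and $t\in T$ with $m\,u(\varepsilon)=\delta(t)$.
The characteristic polynomial of $\varepsilon^m/t$ on $E_u$ has integral
coefficients and its constant term is a unit. The same then holds on
$E_{u,i}$ for almost all $i$, which gives \eqref{near}.

We apply \eqref{near} to finitely many elements. There are three cases.
\begin{itemize}
\item
If $p$ divides the ramification index of $u$, take $\varepsilon$ whose value has
order $p$ modulo $pX$. Then no $u'$ near $u$ is good.
\item
If $p$ divides the residue degree of $u$, it divides the separable residue
degree. So there is a unit $\varepsilon$ whose residue has a minimal polynomial
$f\in K[Y]$ of degree divisible by $p$. Recall that $K\subset\tF$.
The element $f(\varepsilon)$ is zero or has positive value at $u$, hence at
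every $u'$ near $u$ for almost all $i$. So the residue field of $u'$ contains a
root of $f$, and again $u'$ is not good.
\item
If $u$ is good, take the reduced norms of finitely many elements of
$A_{\tE}^\times$ whose images under $\bar v$ generate $H^{I(u)}$.
By \eqref{nrd} we get $I(u)\subset I(u')$ for every good $u'$ near $u$, and
$I(u)=I(u')$ by Theorem (B).
\end{itemize}
It follows that $\nu_I(\prec_i)=\nu_I(\prec)$ for almost all $i$.
This contradiction proves (a).

So each $\nu_I$ is a constant. The action of $\Gamma$ on $\mathcal{E}$ gives
$\nu_{\gamma I}=\nu_I$ for all $\gamma\in\Gamma$. Since
$\sum_I\nu_I=[E:F]\neq0$ in $\zz/p$, some $\nu_I$ is nonzero.
For a fixed order, every member of the orbit of this $I$ is then the type at
some $u$. There are at most $[E:F]$ valuations $u$, and the first statement
follows from Theorem (B).

If $L$ is a field of prime degree $n$, some element of $\Gamma$ acts on $S$ as an
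$n$-cycle. So the orbit of a proper nonempty subset has at least $n$ elements.
The degree $n$ is attained by Theorem (C).
\end{proof}

\paragraph{5. Cycles of codimension two}
Karpenko \cite[Prop.~5.3]{Ka98} proved that the group $\CH^2$ of the
Severi-Brauer variety of a decomposable division algebra of prime exponent is
torsion free. Our algebras show that the converse fails for every $p$.
Indeed, let $L/k$ be a separable field extension of degree $n\ge2$ prime to $p$
and let $V$ be the Severi-Brauer variety of the indecomposable algebra $D(L)$.
By restriction and corestriction, the torsion of $\CH^2(V)$ is killed by the
degree of $D(L)$, a power of $p$. It is also killed by $n$, because
$\CH^2(V_{FL})$ is torsion free by Theorem (C) and Karpenko's result.
Hence it vanishes.

The method relies on blocks of degree at least $p^2$, through \eqref{wall}.
It does not decide whether being a product of algebras of degree $p$
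descends along extensions of degree prime to $p$. In particular, it leaves open
the case of degree $8$ and exponent $2$ studied in \cite{Ba14}.

\end{document}
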